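\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\boxtext}[1]{\begin{center}\fbox{\parbox{0.9\linewidth}{#1}}\end{center}}

\title{Optimal error bounds for sublinear skeleton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $m\times n$ matrix, $m\ge n$, that lies within $\eps$ in the $2$-norm of an incoherent matrix of rank $k$. Chiu and Demanet sample $\ell\simeq k\log m$ rows and columns uniformly and obtain, in $O(\ell^3)$ time, a skeleton with error $O(\eps\sqrt{mn}/\ell)$. We prove that the same algorithm, run with a smaller regularization threshold, has error $O(\eps\sqrt{m/\ell})$, and that $\ell\simeq k\log k$ is enough. For square matrices this replaces the factor $n/\ell$ by its square root, and no choice of $\ell$ rows and columns does better. We show that the threshold cannot be found without reading $\Omega(n)$ entries, and we give a rule that finds it from the sampled rows and columns. A last algorithm, which runs in $O(m\ell^2)$ time, needs no threshold and needs incoherence on one side only. It has the optimal error $O(\eps\sqrt{n/\ell})$ for matrices of every shape.
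\end{abstract}

\section{Introduction}

\subsection{Skeleton decompositions}
Let $A\in\C^{m\times n}$. For index sets $R$ and $C$, write $A_{R:}$, $A_{:C}$ and $A_{RC}$ for the corresponding rows, the corresponding columns, and their intersection. A skeleton, or CUR decomposition, is an approximation
\[
A\simeq A_{:C}\,Z\,A_{R:}.
\]
When entries of $A$ can be evaluated on demand, only $R$, $C$ and the small matrix $Z$ have to be stored. We ask how accurate a skeleton can be when it is computed from a small part of $A$. Errors are measured in the $2$-norm $\norm{\cdot}$.

\subsection{Overview}
Our starting point is the algorithm of Chiu and Demanet \cite{CD}.\footnote{We sample without repetition. The analysis in \cite{CD} also treats the sampled indices as distinct.}

\boxtext{\textbf{Algorithm 1.} The $\widetilde O(k^3)$ algorithm of \cite{CD}.\\
\underline{Input}: $A\in\C^{m\times n}$, a sample size $\ell$, a threshold $\delta>0$.\\
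\underline{Steps}:
\begin{enumerate}
\item Draw independent, uniformly random sets $R$ of $\ell$ rows and $C$ of $\ell$ columns.
\item Set to zero the singular values of $A_{RC}$ below $\delta$. Let $Z$ be the pseudoinverse of the result.
\item Return $R$, $C$ and $Z$.
\end{enumerate}}

Suppose that $m\ge n$ and that $A$ is an incoherent rank-$k$ matrix plus a perturbation $\Delta$ of norm $\eps$. The main theorem of \cite{CD} bounds the error by $O(\eps\sqrt{mn}/\ell)$ when $\delta\simeq\eps$. Its authors observed growth like $\sqrt m$ in an experiment and expected this to be typical. They also left open how to choose $\delta$.

We prove that the error is $O(\eps\sqrt{m/\ell})$ for \emph{every} such matrix when $\delta\simeq\eps\sqrt{\ell/n}$. This does not come from a better bound on $\norm{\Delta_{RC}}$. If $\Delta$ is $\eps$ times a permutation matrix, then $\norm{\Delta_{RC}}=\eps$ as soon as the sample meets one nonzero entry, and this is far above our threshold. So the algorithm does invert noise. We show that this is harmless, because the large part of the sampled noise cannot line up with the sampled signal.

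We then give two algorithms that need no threshold, and examples showing that the bounds are sharp.

\subsection{Some previous work}
Skeletons with error $O(\eps\sqrt k(\sqrt m+\sqrt n))$ always exist, by work of Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ}. Osinsky and Zamarashkin \cite{OZ} sharpened this. For square matrices their error is linear in the norms of the pseudoinverses of the sampled singular vectors if $Z$ may use the unknown low-rank part. It is quadratic in them if $Z$ is a thresholded pseudoinverse of $A_{RC}$. Boutsidis, Drineas and Magdon-Ismail \cite{BDM} showed that $\eps\sqrt{n/\ell}$ is the right order for approximation by $\ell\ge2k$ columns; see also \cite{Os}. These constructions read the whole matrix.

For the thresholded pseudoinverse, the later perturbation bounds of Hamm and Huang \cite{HH} and of Park and Nakatsukasa \cite{PN} also contain a product of two pseudoinverse norms. Under uniform sampling the product in \cite{HH} is the factor $\sqrt{mn}/\ell$ again. The recent survey \cite{EKN} refers to \cite{CD} for the guarantee in this setting, and we know of no better one under the same hypotheses.

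Several related results concern other settings. Mackey, Talwalkar and Jordan \cite{MTJ} give Frobenius-norm bounds that involve the coherence of the sampled columns themselves. Cortinovis and Ying \cite{CY} allow some sparse factors and select rows and columns in sublinear time, but their middle matrix uses all of $A$. Bhattacharjee, Musco and Rutkowski \cite{BMR} analyze the truncated Nystr\"om method for symmetric matrices, with an additive error proportional to the largest entry of $A$. For the ordinary Nystr\"om method, where $R=C$, the factor $n/\ell$ of \cite{Gi} cannot be improved \cite{WZ}. Our proof uses the independence of $R$ and $C$.

We keep the plan of \cite{CD}, which pairs a probabilistic principle with a deterministic one. The new ingredient is the probabilistic one, Theorem~\ref{thm:first}. Its proof adapts the offset symmetrization of Liang, Rakhlin and Sridharan \cite{LRS}, and it uses the integration-by-parts approach to matrix moments \cite{Tr18,HT}.

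\subsection{Preliminaries}
We consider matrices
\begin{equation}\label{eq:A}
A=XMY^*+\Delta,\qquad \eps:=\norm{\Delta},
\end{equation}
where $X\in\C^{m\times k}$ and $Y\in\C^{n\times k}$ have orthonormal columns and $M\in\C^{k\times k}$ is arbitrary. For a truncated SVD, $\eps=\sigma_{k+1}(A)$. We assume $m,n\ge2$.

\begin{definition}
A matrix $X\in\C^{m\times k}$ with orthonormal columns is $\mu$-coherent if $\norm{X_{i:}}^2\le\mu k/m$ for every $i$.
\end{definition}

Necessarily $\mu\ge1$. The condition follows from the entrywise bound $|X_{ij}|^2\le\mu/m$ assumed in \cite{CD}. We also use
\[
\nu:=\max\Big(\sqrt m\,\max_i\norm{\Delta_{i:}},\ \sqrt n\,\max_j\norm{\Delta_{:j}}\Big).
\]
For $m\ge n$ we have $\nu\le\sqrt m\,\eps$. If all rows of $\Delta$ have the same norm, and so do all columns, then $\nu=\norm{\Delta}_F$. All constants in $O(\cdot)$ are absolute.

\subsection{Main result}
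\begin{theorem}\label{thm:main}
Let $A$ be given by \eqref{eq:A}, with $m\ge n\ge\ell$ and with $X,Y$ $\mu$-coherent. Put $\lambda=\sqrt{mn}/\ell$. With probability at least $1-12ke^{-\ell/(2\mu k)}$, the output of Algorithm~1 satisfies, for all $\delta>0$,
\begin{equation}\label{eq:main}
\norm{A-A_{:C}ZA_{R:}}=O\Big(\lambda\delta+\frac{\eta^2}{\lambda\delta}\Big),
\qquad\text{where }\eta=\eps\sqrt{m/\ell}.
\end{equation}
With probability at least $1-12ke^{-\ell/(2\mu k)}-4m^{-2}$, the same bound holds with
\begin{equation}\label{eq:eta2}
\eta=\eps+\nu\sqrt{(\log m)/\ell}.
\end{equation}
\end{theorem}

The best threshold is $\delta=\Theta(\eta/\lambda)$. In particular,
\begin{equation}\label{eq:opt}
\delta=\Theta\big(\eps\sqrt{\ell/n}\big)\quad\Longrightarrow\quad
\norm{A-A_{:C}ZA_{R:}}=O\big(\eps\sqrt{m/\ell}\big).
\end{equation}

The theorem contains both parts of the main theorem of \cite{CD}, which assumes $\ell\ge10\mu k\log m$.
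\begin{itemize}
\item The first bound of \cite{CD} is $O(\lambda\delta+\lambda\eps^2/\delta)$, with failure probability $4km^{-2}$. In \eqref{eq:main} the second term is smaller by the factor $\ell/n$, and the failure probability is at most $12km^{-5}$.
\item The second bound of \cite{CD} assumes that $X$ and $Y$ extend to unitary matrices that are entrywise $\mu$-coherent. It is \eqref{eq:main} with $\eta=\eps'$, the sum of the moduli of the coefficients of $\Delta$ in these bases, and it has failure probability $4/m$. Under that assumption $\eps\le\eps'$ and $\nu\le\sqrt\mu\,\eps'$. So \eqref{eq:eta2} is at most $\eps+\eps'\sqrt{\mu(\log m)/\ell}\le\eps+\eps'/\sqrt{10k}$.
\end{itemize}

Section~\ref{sec:examples} shows that \eqref{eq:opt} is optimal among all skeletons with $\ell$ rows and columns when $m=O(n)$. It is optimal among skeletons with uniformly sampled rows when $m\le\mu kn$. The sample size $\ell\simeq\mu k\log k$ is also necessary for uniform sampling. For taller matrices we do not claim that Algorithm~1 is optimal, but Algorithm~3 below is.

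The theorem is about orders of growth. The constant that our proof gives is very large, because we keep the exponent $1/2$ in the failure probability. The parameter $\gamma$ in Theorem~\ref{thm:first} trades one against the other.

\section{Error estimates for the $\widetilde O(k^3)$ algorithm}

\subsection{Notation}
The rows of $X$ are written $x_i^*$. A \emph{sampling matrix} with probabilities $p_i\in(0,1]$ is a random diagonal matrix $S=\diag(\rho_i/\sqrt{p_i})$, where $\rho_i\in\{0,1\}$ has mean $p_i$. It is \emph{Bernoulli} if the $\rho_i$ are independent. It is \emph{uniform} if $\rho$ is the indicator of a uniformly random $\ell$-subset of $\{1,\dots,m\}$, so that $p_i=\ell/m$.

Consider a property of the sampled set that survives adding indices, or one that survives removing them. Its failure probability for uniform sampling is at most twice that for Bernoulli sampling with $p_i=\ell/m$. Indeed, the failure probability given the size of the set is monotone in that size, and $\ell$ is a median of the binomial law with mean $\ell$. We call this standard device \emph{transfer}.

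We use the matrix Chernoff inequalities \cite[Theorem 5.1.1 and its proof]{Tr15}. Let $\Phi$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $h$. Then
\begin{align}
\norm{\E\Phi}\le a\ &\Longrightarrow\ \E\, e^{\norm{\Phi}/h}\le ke^{2a/h}\ \text{ and }\ \Prob(\norm{\Phi}>3a)\le ke^{-a/h},\label{eq:up}\\
\E\Phi=I\ &\Longrightarrow\ \Prob(\lambda_{\min}(\Phi)<1/8)\le ke^{-1/(2h)}.\label{eq:low}
\end{align}
Nonrandom summands need not obey the norm bound, since they can be cut into small pieces.

Finally, $W_r$ is the rank-$r$ truncated SVD of $W$, and $W_r^+$ is its pseudoinverse. We put $W_0=0$ and $\sigma_0=\infty$, and $\sigma_r(W)=0$ for $r>\rank W$.

\subsection{Two principles}
The first principle is probabilistic.
\boxtext{Sampling may amplify the noise. However, the sampled signal has a bounded left inverse that undoes this amplification.}

\begin{theorem}\label{thm:first}
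Let $X\in\C^{m\times k}$ have orthonormal columns, let $B$ be any matrix with $m$ rows, and let $S$ be a Bernoulli sampling matrix. Suppose that $\norm{x_i}^2\le\kappa p_i$ whenever $p_i<1$, and that
\begin{equation}\label{eq:beta}
\norm{B}\le\beta,\qquad
\Big\|\sum_{i:\,p_i<1}\frac{\norm{B_{i:}}^2}{p_i}\,x_ix_i^*\Big\|\le\beta^2 .
\end{equation}
Let $0<\gamma\le1/2$. With probability at least $1-2ke^{-\gamma/\kappa}$, there is $F\in\C^{k\times m}$ with
\[
FSX=I,\qquad \norm{F}\le4,\qquad \norm{FSB}\le c_\gamma\beta .
\]
The constant $c_\gamma$ depends only on $\gamma$. For example, $c_{1/900}<320$.
\end{theorem}

No upper bound on $\norm{SB}$ is involved, and there is no logarithmic loss. The matrix $F$ appears only in the analysis. We prove the theorem in Section~\ref{sec:first} and always apply it with $\gamma=1/2$. Here is the form needed when rows and columns are both sampled.

\begin{corollary}\label{cor:side}
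Let $A=XG+\Delta$, where $X$ has $k$ orthonormal columns and $G$ is arbitrary. Let $S$ and $T$ be independent sampling matrices, Bernoulli or uniform, for the rows and the columns, with probabilities $p_i$ and $q_j$. Suppose that $\norm{x_i}^2\le\kappa p_i$ whenever $p_i<1$, and that
\[
\norm{\Delta_{i:}}^2\le w^2p_i,\qquad \norm{\Delta_{:j}}^2\le w^2q_j\qquad\text{for all }i,j.
\]
With probability at least $1-6ke^{-1/(2\kappa)}$, there is a matrix $P$ with $\norm{P}\le4$ and
\[
\norm{A-PSA}\le\norm{\Delta}+4\norm{S\Delta},\qquad
\norm{AT-PSAT}=O(w+\norm{\Delta T}).
\]
\end{corollary}

\begin{proof}
Take $B=\Delta T$. The matrix in \eqref{eq:beta} equals
\[
\sum_jT_{jj}^2\sum_{i:\,p_i<1}\frac{|\Delta_{ij}|^2}{p_i}\,x_ix_i^* .
\]
Its $j$th term has norm at most $\kappa\norm{\Delta_{:j}}^2/q_j\le\kappa w^2$. Its mean is $\sum_{p_i<1}p_i^{-1}\norm{\Delta_{i:}}^2x_ix_i^*\preceq w^2I$. By \eqref{eq:up} and transfer, its norm is at most $3w^2$, except with probability $2ke^{-1/\kappa}$.

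Fix such a $T$ and apply Theorem~\ref{thm:first} with $\beta=\sqrt3\,w+\norm{\Delta T}$. The existence of $F$ survives adding rows, because $F$ can ignore them. By transfer, $F$ exists except with probability $4ke^{-1/(2\kappa)}$. Put $P=XF$. Then $A-PSA=\Delta-XFS\Delta$, and both estimates follow.
\end{proof}

The second principle is deterministic. It is a variant of the perturbation arguments in \cite{GTZ,CD}.
\boxtext{If the sampled rows and columns can be recovered stably from their intersection, then inverting the intersection is safe, whether or not its large singular values come from noise.}

\begin{lemma}\label{lem:second}
Let $W=SAT$. Suppose that there are matrices $P,Q$ of norm at most $4$ such that
\begin{equation}\label{eq:cert}
\norm{A-PSA}\le\eta,\qquad \norm{AT-PW}\le\eta,\qquad \norm{SA-WQ}\le\eta .
\end{equation}
Then for $0\le r\le\rank W$,
\begin{gather}
\norm{A-ATW_r^+SA}\le9\eta+16\sigma_{r+1}(W)+\eta^2/\sigma_r(W),\label{eq:err}\\
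\max\big(\norm{ATW_r^+},\ \norm{W_r^+SA}\big)\le4+\eta/\sigma_r(W).\label{eq:stab}
\end{gather}
\end{lemma}

\begin{proof}
Let $E_0=A-PSA$, $E_1=AT-PW$ and $E_2=SA-WQ$. Then
\[
A-ATW_r^+SA=E_0+P(I-WW_r^+)(WQ+E_2)-E_1W_r^+(WQ+E_2).
\]
The matrices $WW_r^+$ and $W_r^+W$ are orthogonal projections. Moreover $\norm{(I-WW_r^+)W}=\sigma_{r+1}(W)$ and $\norm{W_r^+}=1/\sigma_r(W)$. This gives \eqref{eq:err}. For \eqref{eq:stab}, write $ATW_r^+=PWW_r^++E_1W_r^+$, and similarly on the other side.
\end{proof}

\subsection{Proof of the first principle}\label{sec:first}
We begin with an inequality for Gaussian quadratic forms. The matrix Khintchine inequality would multiply $a$ below by a logarithm. We need the logarithm to multiply $\kappa$ only. Separations of this kind are known for matrices with independent entries \cite{BvH} and, with higher powers of the logarithm, for general Gaussian matrices \cite{BBvH}.

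\begin{lemma}\label{lem:gauss}
Let $X\in\C^{m\times k}$ be any matrix whose rows satisfy $\norm{x_i}^2\le\kappa$. Let $0\preceq\Pi\preceq I$, and let $D=\diag(g)$ for a real standard Gaussian vector $g$. Put $\Gamma=X^*D\Pi DX$ and $a=\norm{\sum_i\Pi_{ii}x_ix_i^*}$. Then
\[
\E\, e^{\norm{\Gamma}/(7\kappa)}\le ke^{a/\kappa}.
\]
\end{lemma}

\begin{proof}
Let $y_j=y_j(g)$ be the $j$th column of $X^*D\Pi$, and define
\[
\Theta=\sum_j\norm{y_j}^2x_jx_j^*,\qquad H=\Gamma+\Theta/\kappa .
\]
Then $0\preceq\Gamma\preceq H$. We have $\E\Gamma=\sum_i\Pi_{ii}x_ix_i^*$ and $\E\norm{y_j}^2=\sum_i|\Pi_{ij}|^2\norm{x_i}^2\le\kappa\Pi_{jj}$. Hence $\norm{\E H}\le2a$. Write $\partial_j=\partial/\partial g_j$. We claim that
\begin{equation}\label{eq:self}
\sum_j(\partial_jH)^2\preceq12\kappa H .
\end{equation}

First, $\partial_j\Gamma=x_jy_j^*+y_jx_j^*$. Use $(K+K^*)^2\preceq2KK^*+2K^*K$, together with $\sum_jy_jy_j^*=X^*D\Pi^2DX\preceq\Gamma$. This gives
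\[
\sum_j(\partial_j\Gamma)^2\preceq2\Theta+2\kappa\Gamma .
\]

Next, let $J_{ij}=\partial_j\norm{y_i}^2$. For real vectors $u,v$, the Cauchy--Schwarz inequality gives
\[
u^TJv=2\sum_iu_i\re\big(y_i(g)^*y_i(v)\big)
\le2\Big(\sum_iu_i^2\norm{y_i}^2\Big)^{1/2}\norm{X^*\diag(v)\Pi}_F .
\]
The last factor is at most $\sqrt\kappa\norm{v}$, so $JJ^T\preceq4\kappa\diag(\norm{y_i}^2)$. The linear map $K\mapsto\sum_{i,i'}K_{ii'}x_ix_i^*x_{i'}x_{i'}^*$ preserves the semidefinite order on real symmetric matrices, since it sends $uu^T$ to $(\sum_iu_ix_ix_i^*)^2$. It sends $JJ^T$ to $\sum_j(\partial_j\Theta)^2$. Therefore
\[
\sum_j(\partial_j\Theta)^2\preceq4\kappa\sum_i\norm{y_i}^2\norm{x_i}^2x_ix_i^*\preceq4\kappa^2\Theta .
\]
Combining the two estimates, $\sum_j(\partial_jH)^2\preceq4\kappa\Gamma+12\Theta$, which proves \eqref{eq:self}.

The entries of $H$ are homogeneous quadratics in $g$. So $\sum_jg_j\partial_jH=2H$ and $\sum_j\partial_j^2H=2\E H$. For an integer $t\ge0$, Gaussian integration by parts gives
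\[
2\,\E\tr H^{t+1}=2\,\E\tr\big[(\E H)H^t\big]
+\sum_j\sum_{s=0}^{t-1}\E\tr\big[(\partial_jH)H^s(\partial_jH)H^{t-1-s}\big].
\]
Each trace in the double sum is at most $\tr[(\partial_jH)^2H^{t-1}]$, by the weighted AM--GM inequality in an eigenbasis of $H$. With \eqref{eq:self} we obtain $\E\tr H^{t+1}\le(2a+6\kappa t)\,\E\tr H^t$. Summing the exponential series,
\[
\E\tr e^{H/(7\kappa)}\le k\sum_{t\ge0}\frac{(6/7)^t}{t!}\prod_{s=0}^{t-1}\Big(\frac a{3\kappa}+s\Big)
=k\,7^{a/(3\kappa)}\le ke^{a/\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By scaling we may take $\beta=1$. For a standard Gaussian $g$, set
\[
z=30\sqrt\gamma,\qquad \omega=\Prob(g>z),\qquad h=\E[g\mid g>z]\ge z,\qquad
t'=\frac1{\gamma\omega},\qquad t=32+\frac1\omega+t'.
\]
Let $\mathcal I=\{i:p_i\le\omega\}$. The rows of $SB$ outside $\mathcal I$ form a matrix of norm at most $\omega^{-1/2}$. They contribute at most $4\omega^{-1/2}$ to $\norm{FSB}$, so we may replace these rows of $B$ by zero. We will then obtain $\norm{FSB}\le4\sqrt t$. This gives $c_\gamma=4\sqrt t+4\omega^{-1/2}$.

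\emph{Step 1: construction of $F$.} Let $\hat X=SX$, $\hat B=SB$ and $K=(I+\hat B\hat B^*/t)^{-1}$. Completing the square in $v$ shows that
\begin{equation}\label{eq:Xi}
\Xi:=\norm{\hat X^*(I-K)\hat X}
=\sup_{\norm{u}\le1,\ v}\Big\{2\re(u^*\hat X^*\hat Bv)-\norm{\hat Bv}^2-t\norm{v}^2\Big\}.
\end{equation}
By \eqref{eq:low}, $\hat X^*\hat X\succeq I/8$ except with probability $ke^{-\gamma/\kappa}$. Suppose that also $\Xi\le1/16$. Then $\hat X^*K\hat X\succeq I/16$. The matrix $F=(\hat X^*K\hat X)^{-1}\hat X^*K$ satisfies $F\hat X=I$ and
\[
FF^*+t^{-1}(F\hat B)(F\hat B)^*=FK^{-1}F^*=(\hat X^*K\hat X)^{-1}\preceq16I .
\]
So $\norm{F}\le4$ and $\norm{F\hat B}\le4\sqrt t$. It remains to prove that $\Prob(\Xi>1/16)\le ke^{-\gamma/\kappa}$.

\emph{Step 2: comparison with a Gaussian form.} For $i\in\mathcal I$, realize $\rho_i$ as $\alpha_i\mathbf 1\{g_i>z\}$. Here $\alpha_i\in\{0,1\}$ has mean $p_i/\omega$, $g_i$ is standard Gaussian, and all these variables are independent. Considering $\rho_i=1$ and $\rho_i=0$ separately, and using $\E\alpha_ig_i=0$, we find
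\[
\E[\alpha_i\mid\rho]\le\rho_i+\frac{p_i}\omega,\qquad
\E[\alpha_ig_i\mid\rho]=h\,\frac{\rho_i-p_i}{1-p_i}.
\]
Let $X'$ and $B'$ have the rows $(1-p_i)\alpha_ix_i^*/\sqrt{p_i}$ and $\alpha_iB_{i:}/\sqrt{p_i}$, for $i\in\mathcal I$. Let $D=\diag(g_i)_{i\in\mathcal I}$. Then
\[
\hat X^*\hat B=X^*B+h^{-1}\E[X'^*DB'\mid\rho],\qquad
\E[B'^*B'\mid\rho]\preceq\hat B^*\hat B+\omega^{-1}I .
\]
Hence the expression in braces in \eqref{eq:Xi} is at most
\[
\big(2\norm{v}-32\norm{v}^2\big)
+\E\Big[2h^{-1}\re(u^*X'^*DB'v)-\norm{B'v}^2-t'\norm{v}^2\ \Big|\ \rho\Big].
\]
The first term is at most $1/32$. Maximizing over $u$ and $v$ inside the conditional expectation, we get
\begin{equation}\label{eq:compare}
\Xi\le\frac1{32}+h^{-2}\,\E\big[\norm{\Gamma}\,\big|\,\rho\big],
\qquad \Gamma=X'^*D\Pi DX',\quad \Pi=B'(B'^*B'+t'I)^{-1}B'^* .
\end{equation}

\emph{Step 3: the tail bound.} The matrices $X'$ and $\Pi$ depend only on $\alpha$. The rows of $X'$ have squared norm at most $\kappa$. Also $0\preceq\Pi\preceq I$ and $\Pi_{ii}\le\norm{B'_{i:}}^2/t'$. So Lemma~\ref{lem:gauss} applies conditionally on $\alpha$, with $a\le\norm{\Phi}$, where
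\[
\Phi=\sum_{i\in\mathcal I}\frac{\alpha_i}{p_i}\min\Big(1,\frac{\norm{B_{i:}}^2}{t'p_i}\Big)x_ix_i^* .
\]
The terms of $\Phi$ are independent and have norm at most $\kappa$. By \eqref{eq:beta}, $\norm{\E\Phi}\le1/(\omega t')=\gamma$. Jensen's inequality, Lemma~\ref{lem:gauss} and \eqref{eq:up} now give
\[
\E\exp\Big(\frac{\E[\,\norm{\Gamma}\mid\rho\,]}{7\kappa}\Big)
\le\E\, e^{\norm{\Gamma}/(7\kappa)}\le k\,\E\, e^{\norm{\Phi}/\kappa}\le k^2e^{2\gamma/\kappa}.
\]
By Markov's inequality, $\E[\,\norm{\Gamma}\mid\rho\,]>28\gamma$ has probability at most $\min(1,k^2e^{-2\gamma/\kappa})\le ke^{-\gamma/\kappa}$. Outside this event, \eqref{eq:compare} gives $\Xi\le1/32+28/900<1/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $S$ and $T$ be the uniform sampling matrices of $R$ and $C$. The matrix $W=SAT$ is $\lambda A_{RC}$ padded with zeros. So Algorithm~1 returns the approximation $ATW_r^+SA$, where $r$ is determined by $\sigma_{r+1}(W)<\lambda\delta\le\sigma_r(W)$.

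Apply Corollary~\ref{cor:side} to $A$ and to $A^*$, with $\kappa=\mu k/\ell$ and $w=\nu/\sqrt\ell$. With probability at least $1-12ke^{-\ell/(2\mu k)}$, the inequalities \eqref{eq:cert} hold with $\eta$ replaced by
\[
\eta_0=O\big(\eps+w+\norm{S\Delta}+\norm{\Delta T}\big).
\]
This event does not depend on $\delta$. On it, \eqref{eq:err} bounds the error by
\[
9\eta_0+16\lambda\delta+\frac{\eta_0^2}{\lambda\delta}=O\Big(\lambda\delta+\frac{\eta_0^2}{\lambda\delta}\Big).
\]
Each of the four terms in $\eta_0$ is at most $\eps\sqrt{m/\ell}$. This proves \eqref{eq:main}.

For the second statement, note that $\Delta^*S^2\Delta=\sum_iS_{ii}^2\Delta_{i:}^*\Delta_{i:}$ has terms of norm at most $w^2$, and its mean has norm $\eps^2$. Apply \eqref{eq:up} in dimension $n$ with $a=\eps^2+3w^2\log m$, and then transfer. We get $\norm{S\Delta}^2\le3a$ except with probability $2m^{-2}$. The same argument bounds $\norm{\Delta T}$. Hence $\eta_0=O(\eps+w\sqrt{\log m})$, as required. \qed

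\section{Two other algorithms}

\subsection{Second algorithm}
The threshold in \eqref{eq:opt} requires knowing $\eps$. We can avoid this by inverting as many singular values as stability allows, in the spirit of Lepski's method \cite{Le}. Given $W=SAT$, define the \emph{stable cutoff} as the largest $r\le\rank W$ such that
\begin{equation}\label{eq:rule}
\norm{ATW_r^+}<5\quad\text{and}\quad\norm{W_r^+SA}<5 .
\end{equation}
The value $r=0$ always qualifies.

\begin{lemma}\label{lem:cutoff}
Under the hypotheses of Lemma~\ref{lem:second}, the stable cutoff $r$ satisfies $\norm{A-ATW_r^+SA}\le51\eta$.
\end{lemma}

\begin{proof}
Let $s$ be the number of singular values of $W$ that exceed $\eta$. By \eqref{eq:stab}, $s$ satisfies \eqref{eq:rule}, so $r\ge s$. By \eqref{eq:err}, the error at $s$ is at most $26\eta$. Finally $W_r^+-W_s^+=W_r^+(W-W_s)W_r^+$, so
\[
\norm{AT(W_r^+-W_s^+)SA}\le\norm{ATW_r^+}\,\sigma_{s+1}(W)\,\norm{W_r^+SA}\le25\eta.\qedhere
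\]
\end{proof}

For uniform sampling, the rule reads as follows.

\boxtext{\textbf{Algorithm 2.} Uniform sampling without a threshold.\\
\underline{Input}: $A\in\C^{m\times n}$ and a sample size $\ell$.\\
\underline{Steps}:
\begin{enumerate}
\item Draw $R$ and $C$ as in Algorithm~1. Write $Z_r=(A_{RC})_r^+$.
\item Find the largest $r\le\rank A_{RC}$ with $\norm{A_{:C}Z_r}<5\sqrt{m/\ell}$ and $\norm{Z_rA_{R:}}<5\sqrt{n/\ell}$.
\item Return $R$, $C$ and $Z=Z_r$.
\end{enumerate}}

\begin{theorem}\label{thm:alg2}
Under the hypotheses of Theorem~\ref{thm:main}, Algorithm~2 runs in $O(m\ell^2)$ time and has error $O(\eta)$. This holds for both values of $\eta$ in that theorem, with the probabilities stated there.
\end{theorem}

\begin{proof}
Section~\ref{sec:proof} established \eqref{eq:cert}, so Lemma~\ref{lem:cutoff} gives the error bound. For the cost, let $W=U\Sigma V^*$ be a compact SVD. The first test in \eqref{eq:rule} says that the leading $r\times r$ block of $25I-(ATV\Sigma^{-1})^*(ATV\Sigma^{-1})$ is positive definite. The second test is similar. Forming the two matrices costs $O(m\ell^2)$, and two Cholesky factorizations then locate $r$.
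\end{proof}

\subsection{Third algorithm}
We now drop the assumption on $Y$ and allow either of $m,n$ to be the larger. Put $d=\min(m,n)$ and $N=\max(m,n)$. The third algorithm of \cite{CD} treats one-sided incoherence with error $O(\eps\sqrt{mn})$. We obtain $O(\eps\sqrt{d/\ell})$, using $O(\ell)$ columns where that algorithm uses $k$.

We need sampling scores that combine leverage and residual, as in \cite{CEMMP}. Given a matrix $B$, choose $V$ with $k$ orthonormal columns such that $D=B(I-VV^*)$ satisfies $\norm{D}\le2\sigma_{k+1}(B)$. Define
\[
s_j(B)=\frac{\norm{V_{j:}}^2}k+\frac{\norm{D_{:j}}^2}{\norm{D}_F^2},
\]
omitting the second term if $D=0$. The scores sum to at most $2$.

Such a $V$ comes from subspace iteration with $k$ complex Gaussian vectors. After $t$ iterations, $\norm{D}\le(1+\norm{\Omega_2\Omega_1^{-1}}^2)^{1/(4t+2)}\sigma_{k+1}(B)$, where $\Omega_1$ is a $k\times k$ Gaussian matrix and $\Omega_2$ is Gaussian with at most $N$ rows \cite[Theorems 9.1 and 9.2]{HMT}. We have $\norm{\Omega_2\Omega_1^{-1}}\le N^{O(1)}$ except with probability $O(N^{-2})$. So $t=O(\log N)$ is enough.

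\boxtext{\textbf{Algorithm 3.} One incoherent side, any shape.\\
\underline{Input}: $A\in\C^{m\times n}$, the rank $k$ and a sample size $\ell$. Put $p=\ell/d$.\\
\underline{Steps} (all sampling is Bernoulli):
\begin{enumerate}
\item Draw a row sampling matrix $S_0$ with all probabilities equal to $p$.
\item Draw a column sampling matrix $T$ with $q_j=\min(1,\,p+\ell s_j(S_0A))$. Draw a fresh row sampling matrix $S$ with all probabilities equal to $p$.
\item Let $W=SAT$, let $r$ be the stable cutoff, and keep $\widetilde A=ATW_r^+SA$ in factored form.
\item Put column $j$ in $C$ with probability $\min(1,\ell s_j(AT))$. Put row $i$ in $R$ with probability $\min(1,\ell s_i((SA)^*))$.
\item Return $R$, $C$ and $Z=A_{:C}^+\widetilde AA_{R:}^+$.
\end{enumerate}}

\begin{theorem}\label{thm:alg3}
Let $A$ be given by \eqref{eq:A}, with $X$ $\mu$-coherent and $Y$ arbitrary. Let $10\mu k\log N\le\ell\le d$. With probability $1-O(N^{-2})$, Algorithm~3 reads $O(N\ell)$ entries, runs in $O(N\ell^2)$ time, and returns a skeleton with $|R|,|C|\le6\ell$ and
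\[
\norm{A-A_{:C}ZA_{R:}}=O\big(\eps\sqrt{d/\ell}\big).
\]
\end{theorem}

If $Y$ is the incoherent factor, apply the algorithm to $A^*$. The proof uses one more lemma.

\begin{lemma}\label{lem:scores}
Let $k\le\ell$. Let $B$ be a matrix of rank at most $k$ plus a matrix $H$ with $\norm{H}\le\eta$ and $\norm{H}_F^2\le3\ell\eta^2$. Then, with $s_j=s_j(B)$,
\begin{equation}\label{eq:scores}
\norm{D}\le2\eta,\qquad \norm{V_{j:}}^2\le ks_j,\qquad \norm{D_{:j}}^2\le25\eta^2\ell s_j .
\end{equation}
If $C$ contains each $j$ independently with probability $\min(1,\ell s_j)$, then $\norm{B-B_{:C}B_{:C}^+B}=O(\eta)$ except with probability $2ke^{-\ell/(2k)}$.
\end{lemma}

\begin{proof}
We have $\norm{D}\le2\sigma_{k+1}(B)\le2\eta$. The matrix $D-H(I-VV^*)$ has rank at most $k$ and norm at most $3\eta$. So $\norm{D}_F\le3\sqrt k\,\eta+\sqrt{3\ell}\,\eta\le5\sqrt\ell\,\eta$, and \eqref{eq:scores} follows.

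Indices with $s_j=0$ belong to zero columns of $B$ and can be discarded. Let $T'$ be the sampling matrix of $C$. Apply Theorem~\ref{thm:first} to $V$ and $D^*$, with $\kappa=k/\ell$ and $\beta=5\eta$. It gives $F$ with $FT'V=I$ and $\norm{FT'D^*}=O(\eta)$. Then $B-BT'F^*V^*=D-DT'F^*V^*$ has norm $O(\eta)$. The columns of $BT'F^*V^*$ lie in the range of $B_{:C}$, and the orthogonal projection onto this range does at least as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg3}]
Put $\eta=\eps/\sqrt p=\eps\sqrt{d/\ell}$, $\kappa=\mu k/\ell\le1$ and $G=MY^*$. Then $\norm{x_i}^2\le\kappa p$ for all $i$, and $e^{-1/(2\kappa)}\le N^{-5}$. The failure probabilities of all the events below add up to $O(N^{-2})$.

\emph{The scores.} All sampling probabilities in steps 1 and 2 are at least $p$. So $S_0\Delta$, $S\Delta$ and $\Delta T$ have norm at most $\eta$. The squared Frobenius norm of each is a sum of independent terms bounded by $\eta^2$, with mean $\norm{\Delta}_F^2\le d\eps^2=\ell\eta^2$. By \eqref{eq:up}, it is at most $3\ell\eta^2$ except with probability $e^{-\ell}$. Thus Lemma~\ref{lem:scores} applies to $S_0A$, $AT$ and $(SA)^*$.

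\emph{A substitute for $Y$.} Let $V$, $D$ and $s_j$ be those of $S_0A$. Write
\[
A=XGVV^*+\Delta',\qquad \Delta'=XU+\Delta,\qquad U=G(I-VV^*).
\]
For each $j$, apply Theorem~\ref{thm:first} to $S_0$, $X$ and the single column $B=\Delta_{:j}$. Condition \eqref{eq:beta} holds with $\beta=\eps$. Except with total probability $2nkN^{-5}$, we get matrices $F_j$ with $F_jS_0X=I$, $\norm{F_j}\le4$ and $\norm{F_jS_0\Delta_{:j}}=O(\eps)$. Since $D=S_0XU+S_0\Delta(I-VV^*)$,
\[
U=F_jD-F_jS_0\Delta+F_jS_0\Delta VV^*\qquad\text{for every }j .
\]
By \eqref{eq:scores}, this gives $\norm{U}\le4(2\eta+\eta)=12\eta$. Taking the $j$th column of the $j$th identity gives
\[
\norm{U_{:j}}\le20\eta\sqrt{\ell s_j}+O(\eps)+4\eta\sqrt{ks_j}=O\big(\eta\sqrt{p+\ell s_j}\big).
\]
Together, these two bounds yield $\norm{U_{:j}}=O(\eta\sqrt{q_j})$. As $\eps=\eta\sqrt p$, we conclude that
\[
\norm{\Delta'_{:j}}=O(\eta\sqrt{q_j}),\qquad
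\norm{\Delta'_{i:}}\le12\eta\norm{x_i}+\eps\le13\eta\sqrt p .
\]
Also $\norm{V_{j:}}^2\le ks_j\le\kappa q_j$ whenever $q_j<1$.

\emph{The estimate $\widetilde A$.} Condition on $S_0$ and $V$, so that $S$ and $T$ are independent. Apply Corollary~\ref{cor:side} to $A=XG+\Delta$ with $w=\eta$. This gives $P$ and the first two inequalities in \eqref{eq:cert}, with $O(\eta)$ in place of $\eta$. Apply it again to $A^*=V(XGV)^*+\Delta'^*$, with the roles of $S$ and $T$ exchanged and $w=O(\eta)$. This gives $Q$ with $\norm{Q}\le4$ and $\norm{SA-WQ}=O(\eta+\norm{S\Delta'})$. By \eqref{eq:up}, $\norm{SX}^2\le3$ except with probability $ke^{-1/\kappa}$. Hence $\norm{S\Delta'}\le12\eta\norm{SX}+\eta=O(\eta)$. Lemma~\ref{lem:cutoff} now gives $\norm{A-\widetilde A}=O(\eta)$.

\emph{The skeleton.} Let $\Pi_C=A_{:C}A_{:C}^+$ and $\Pi_R=A_{R:}^+A_{R:}$. The output is $\Pi_C\widetilde A\Pi_R$. By \eqref{eq:rule} and Lemma~\ref{lem:scores},
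\[
\norm{\widetilde A-\Pi_C\widetilde A\Pi_R}\le5\norm{(I-\Pi_C)AT}+5\norm{SA(I-\Pi_R)}=O(\eta).
\]

\emph{The cost.} By \eqref{eq:up}, except with probability $5e^{-\ell}$, the matrices $S_0$ and $S$ select at most $3pm$ rows each, $T$ selects at most $3(pn+2\ell)\le9pn$ columns, and $|R|,|C|\le6\ell$. So $O(pmn)=O(N\ell)$ entries are read. The subspace iterations cost $O(N\ell k\log N)=O(N\ell^2)$. One side of the sampled block of $W$ has length $O(\ell)$. So its SVD, the cutoff and step~5 also cost $O(N\ell^2)$.
\end{proof}

\subsection{Comparing the three algorithms}
The table assumes $m\ge n$ and $\ell\ge10\mu k\log m$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & Incoherent sides & Uses $\eps$ & Error in $2$-norm & Time\\ \hline
Algorithm 1, bound of \cite{CD} & both & yes & $O(\eps\sqrt{mn}/\ell)$ & $O(\ell^3)$\\
Algorithm 1, Theorem~\ref{thm:main} & both & yes & $O(\eps\sqrt{m/\ell})$ & $O(\ell^3)$\\
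Algorithm 2 & both & no & $O(\eps\sqrt{m/\ell})$ & $O(m\ell^2)$\\
Algorithm 3 & either one & no & $O(\eps\sqrt{n/\ell})$ & $O(m\ell^2)$\\ \hline
\end{tabular}
\end{center}
Some incoherence is needed for any sublinear algorithm, since a rank-one matrix may have a single nonzero entry at an unknown position.

\section{Examples}\label{sec:examples}

\subsection{The error cannot be smaller}
The first example is an incoherent version of the one used for column selection in \cite{BDM}.

\begin{proposition}\label{prop:lower}
Let $m\ge n\ge k$ and $0<s\le n/2$. There is a matrix \eqref{eq:A} with $\mu=1$ and $\eps=1$ such that $\norm{A-A_{:C}H}\ge\frac14\sqrt{n/s}$ for every $H$ and every $C$ with $|C|\le s$.
\end{proposition}

\begin{proof}
Let $x\in\C^m$ and $y\in\C^n$ be the unit vectors with equal positive entries. Choose $U\in\C^{m\times n}$ with orthonormal columns and $Uy=x$. Put $\tau=\sqrt{n/s}$ and
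\[
A=(\tau-1)xy^*+U=U\big(I+(\tau-1)yy^*\big).
\]
This has the form \eqref{eq:A}, with $\Delta=U$ and with $X,Y$ the first $k$ columns of Fourier matrices.

We have $(A-A_{:C}H)y=Av$ for a vector $v$ that agrees with $y$ outside $C$. Moreover $\norm{Av}\ge\max(\norm{v},\tau|y^*v|)$. Hence
\[
\frac12\le\sum_{j\notin C}y_jv_j\le|y^*v|+\frac{\norm{v}}\tau\le\frac{2\norm{Av}}\tau .\qedhere
\]
\end{proof}

So Theorem~\ref{thm:alg3} is optimal for all $m$ and $n$ when $\ell\le d/12$, even among algorithms that see the whole matrix. The same holds for \eqref{eq:opt} when $m=O(n)$.

\subsection{Limits of uniform sampling}
Suppose that $b=m/(\mu k)$ is an integer, that $b\le n$, and that $\ell\le m/8$. Let the columns of $X$ be the normalized indicators of $k$ disjoint blocks of $b$ rows. This $X$ is $\mu$-coherent. Multiplying it on the right by a $k\times k$ Fourier matrix makes it entrywise $\mu$-coherent as well.

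Take the $n\times b$ matrix from the proof of Proposition~\ref{prop:lower}, with $s=4\ell/(\mu k)\le b/2$. Place its adjoint in the first block of rows, and put zeros elsewhere. The result has the form \eqref{eq:A} with $\eps=1$. By Markov's inequality, a uniform sample of $\ell$ rows contains at most $s$ rows of the first block with probability at least $3/4$. In that case every choice of $C$ and $Z$ has error at least
\[
\tfrac14\sqrt{b/s}=\tfrac18\sqrt{m/\ell}.
\]
So \eqref{eq:opt} is sharp for uniform row sampling up to $m=\mu kn$.

With the same $X$, take instead $M=I$ and $\Delta=0$. Any bound proportional to $\eps$ then requires the sample to meet all $k$ blocks. For large $m$ this is the coupon collector's problem, which needs $\ell$ of order $\mu k\log k$.

\subsection{The threshold cannot be found in $\widetilde O(k^3)$ time}
The last example answers the question in \cite{CD} about choosing $\delta$ quickly. It applies to any method of computing $Z$ that is given no information on $\eps$.

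\begin{proposition}
Let $K>0$, and let $J$ be the $n\times n$ matrix of ones. Consider a randomized algorithm that reads at most $n/3$ entries of an $n\times n$ matrix and returns $R$, $C$ and $Z$. There is an input $A=J+\Delta$ on which $\norm{A-A_{:C}ZA_{R:}}>K\norm{\Delta}$ with probability more than $1/3$.
\end{proposition}

\begin{proof}
We may assume that the algorithm succeeds on $A=J$ with probability at least $2/3$. Success there means an exact skeleton. So the entries of $Z$ sum to $1$, and $\norm{Z}\ge1/n$.

Now let $A=J+t\Pi$, where $t>n$ and $\Pi$ is a uniformly random permutation matrix. Fix random choices of the algorithm for which it succeeds on $J$. With probability at least $2/3$, the entries it reads on $J$ all miss the support of $\Pi$. It then returns the same $R$, $C$ and $Z$ on $A$. All singular values of $A_{:C}$ and $A_{R:}$ are at least $t-n$, so
\[
\norm{A-A_{:C}ZA_{R:}}\ge(t-n)^2/n-(t+n).
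\]
This exceeds $Kt=K\norm{\Delta}$ once $t$ is large in terms of $n$ and $K$. The failure probability averaged over $\Pi$ is thus at least $4/9$, and some $\Pi$ attains this.
\end{proof}

These inputs have $k=\mu=1$. For square matrices, choosing the threshold therefore takes $\Omega(n)$ entries, and Algorithm~2 does it with $2n\ell$.

\end{document}
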